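\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Ind}{\textsc{Ind}}
\newcommand{\Est}{\textsc{Estimate}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BPPcc}{\BPP^{\mathsf{cc}}}
\newcommand{\BPPdt}{\BPP^{\mathsf{dt}}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\bt}{\bm{t}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\eps}{\varepsilon}

\title{Lifting for $\BPP$ by a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the randomized query-to-communication
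lifting theorem of G\"o\"os, Pitassi, and Watson. Our decision tree picks Alice's
input at random, once, and then queries a set of bits whenever Bob's next message
has a large Fourier coefficient on it. This rule makes the simulation accurate by
design, and a union bound limits the number of queries. The proof uses no
blockwise density, no potential function, and no uniform marginals lemma.
\end{abstract}

\section{Introduction}

A {\bfseries\itshape lifting theorem} says that two players who must evaluate a
composed function can do little better than to run a decision tree for the outer
function. Raz and McKenzie~\cite{RM99} proved such a theorem for deterministic
protocols, and G\"o\"os, Pitassi, and Watson~\cite{GPW17} proved one for
bounded-error randomized protocols. In this paper we give a simpler proof of the
latter.

\subsection{Our result}

Alice holds $n$ \emph{pointers} $x\in[m]^n$ and Bob holds $n$ \emph{blocks}
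$y\in(\{0,1\}^m)^n$. The index gadget $\Ind_m$ reads the bit of a block that its
pointer selects, so $n$ copies of it compute
\[
G(x,y)~\coloneqq~\Ind_m^n(x,y)~=~(y_{1,x_1},\ldots,y_{n,x_n}).
\]
A randomized decision tree or protocol is a distribution over deterministic ones,
and its cost is the largest depth in the support. We write $\BPPdt$ and $\BPPcc$
for the least cost, in the two models, of achieving error at most $1/3$ on every
input. Logarithms are base~$2$.

\begin{theorem}[Lifting for $\BPP$~\cite{GPW17}]\label{thm:main}
If $n\ge2$ and $m=n^{256}$, then all $f\colon\{0,1\}^n\to\{0,1\}$ satisfy
\[
\BPPcc(f\circ\Ind_m^n)~=~\BPPdt(f)\cdot\Theta(\log n).
\]
\end{theorem}

We prove this, with $\log m$ in place of $\log n$, whenever
\begin{equation}\label{eq:size}
m\ge2^{128}\qquad\text{and}\qquad n\log m\le m^{1/16}.
\end{equation}
These conditions hold for $m=n^{256}$ and all $n\ge2$, since
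$256\,n\log n\le n^{10}$. They also hold for $m=n^{17}$ and large $n$. We have not
optimized the exponent.

\subsection{What is simpler?}

\paragraph{Earlier proofs.}
Every proof of Theorem~\ref{thm:main} that we know of follows the plan
of~\cite{GPW17}. It tracks Alice's input conditioned on the transcript, keeps that
distribution ``blockwise-dense'' by repeated partitioning, and shows that the
gadget is pseudorandom on dense inputs. Chattopadhyay et al.~\cite{CFKMP21} and
Manor and Meir~\cite{MM22} extended this plan to low-discrepancy gadgets, which we
do not treat. The simplified proof of Lovett et al.~\cite{LMMPZ22} also uses
blockwise density, and it covers deterministic protocols.

Our analysis never conditions on Alice's messages. It pays for all of them at
once, with a factor of $2^c$ in a union bound for a $c$-bit protocol. Her pointers
therefore stay uniform and independent, and there is no density to maintain.
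Table~\ref{tab:compare} shows the effect on each part of the proof.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\toprule
\bf Task & \bf In \cite{GPW17} & \bf Here\\
\midrule
Invariant on rectangles & Alice's set dense, Bob's set large & none\\
Choosing queries & density-restoring partition & query a large coefficient\\
Pseudorandomness & uniform marginals lemma & one moment of a sum of parities\\
Correctness & round-by-round coupling & termwise inequality\\
Efficiency & potential function, concentration & union bound\\
\bottomrule
\end{tabular}
\caption{The parts of the original proof and their replacements.}
\label{tab:compare}
\end{table}

\paragraph{Borrowed ideas.}
Sampling a transcript on a random preimage of the input, by a walk down the
protocol tree, is the framework of~\cite{GPW17}. Passing from parities to
pointwise probabilities is a step used there and in~\cite{GLMWZ16}. The closest
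precedent for our union bound is the work of Chan, Lee, Raghavendra, and
Steurer~\cite{CLRS16} on linear programs. They show that a random restriction
makes every member of a small family of high-entropy functions resemble a junta
in its low-degree coefficients. We need all degrees and exponentially large
families, and we obtain them by using adaptive decision trees in place of juntas.
(Kothari, Meka, and Raghavendra~\cite{KMR17} handle such families with conical
juntas, by way of blockwise density.) The way we count runs is modeled on proofs
of the switching lemma~\cite{Has86,Raz95}.

Lemma~\ref{lem:parity} is a weak form of the level-$d$
inequality~\cite[Chapter~9]{OD14}, which we prove by the textbook pairing argument
for Khintchine's inequality. Fourier bounds of this kind have been applied to the
index gadget before (see, e.g.,~\cite{GKMP20}), and we claim no novelty for that
lemma.

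\section{Reformulation}

As in~\cite{GPW17}, the theorem follows from a sampling statement in which $f$
plays no role.

\subsection{Slices}

The \emph{slice} of $z\in\{0,1\}^n$ is the set $G^{-1}(z)$. Each $x$ occurs in it
equally often. Hence a uniform $(\x,\y)\in G^{-1}(z)$ can be drawn by choosing
$\x\in[m]^n$ uniformly, and then $\y$ uniformly subject to $\y_{i,\x_i}=z_i$ for
all $i$. (Bold symbols are random.)

Let $\Pi$ be a deterministic protocol, viewed as a binary tree of depth $|\Pi|$
whose leaves are the transcripts. For a node $v$, let $X_v$ and $Y_v$ be the sets
of inputs of Alice and of Bob that agree with that player's messages on the path
to $v$. Let $\bt'_z$ be the leaf that $\Pi$ reaches on a uniform input from
$G^{-1}(z)$.

\subsection{The reformulation}

\begin{theorem}\label{thm:goal}
Assume \eqref{eq:size}. For every deterministic protocol $\Pi$ there is a
randomized decision tree of cost at most $32|\Pi|/\log m$ whose output $\bt_z$ on
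input $z$ is a leaf of $\Pi$ or the failure symbol $\bot$, and such that for all
$z$,
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Pr[\bt_z=\ell]\le\Pr[\bt'_z=\ell]$ for every leaf $\ell$,
\item $\Pr[\bt_z=\bot]\le m^{-1/32}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The players can answer a query with $\lceil\log m\rceil+1$ bits of communication,
which gives the upper bound. For the lower bound, take a randomized protocol of
cost $c$ for $f\circ G$. Draw a deterministic $\Pi$ from it, run the tree of
Theorem~\ref{thm:goal}, and output the label of the resulting leaf (or $0$ on
failure). By~(i), the probability of reaching a leaf with the wrong label is at
most the protocol's average error on $G^{-1}(z)$, which is at most $1/3$. By~(ii),
failure adds at most $m^{-1/32}\le1/16$. Since $1/3+1/16<1/2$, the majority of a
constant number of runs has error at most $1/3$. Thus $\BPPdt(f)=O(c/\log m)$.
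\end{proof}

\subsection{Extensions}

Properties (i) and (ii) imply that $\bt_z$ and $\bt'_z$ are $m^{-1/32}$-close in
total variation distance, and that every leaf in the support of $\bt_z$ is in the
support of $\bt'_z$. So Theorem~\ref{thm:goal} contains the full simulation
theorem of~\cite[Theorem~2]{GPW17}, including its one-sided error clause. As in
that paper, lifting follows for partial functions, for search problems (with the
error increased by $m^{-1/32}$), and for one-sided and zero-sided error.

\section{Simulation}

This section proves Theorem~\ref{thm:goal}, apart from one moment estimate that is
left to Section~\ref{sec:parity}. Put $c\coloneqq|\Pi|$. If $c=0$ there is nothing
to simulate. If $c\ge n\log m$, the tree can afford to read all of $z$ and sample
$\bt'_z$ exactly. So assume $1\le c<n\log m$. By \eqref{eq:size},
\begin{equation}\label{eq:params}
c\le m^{1/16},\qquad n\le m^{1/16}/128,\qquad
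\eps\coloneqq2n\,m^{-1/4}\le1/64.
\end{equation}

\subsection{Executive summary}

The tree draws $x$ itself, so it knows what Alice says at every node. To generate
Bob's messages it needs the probability that his input lies in a given set $Y$.
This probability is a multilinear polynomial in the unqueried bits of $z$, and the
tree can compute its coefficients. If all nonconstant coefficients are small, the
constant term is a good estimate. If one is large, the tree queries its variables
and looks again.

For a fixed $Y$ and random pointers, a coefficient of degree $d$ is large with
probability $m^{-\Omega(d)}$. Along a fixed path of the protocol, therefore, $q$
queries occur with probability $m^{-\Omega(q)}$. The actual path depends on $x$,
but there are only $2^c$ paths, and $2^c\cdot m^{-\Omega(q)}$ is small once
$q\gg c/\log m$.

\subsection{Tools}

Given $x$, $z$, and $Q\subseteq[n]$, let $\mu_Q$ be the uniform distribution on
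those $y$ with $y_{i,x_i}=z_i$ for all $i\in Q$. It depends only on $x_Q$ and
$z_Q$, and under it the blocks outside $Q$ consist of independent uniform bits.
We want to simulate Bob on $\y\sim\mu_{[n]}$, and after querying $z_Q$ we know
$\mu_Q$. For a set $Y$ of Bob's inputs, a set $S\subseteq[n]\smallsetminus Q$, and
pointers $\alpha\in[m]^S$, define
\[
\chi_\alpha(y)~\coloneqq~\prod_{i\in S}(-1)^{y_{i,\alpha_i}},\qquad\quad
\widehat Y_Q(\alpha)~\coloneqq~
\Ex_{\y\sim\mu_Q}\bigl[1_Y(\y)\,\chi_\alpha(\y)\bigr].
\]

\begin{lemma}[Parity lemma]\label{lem:parity}
Fix $Y$, $Q$, $x_Q$, $z_Q$, a nonempty $S\subseteq[n]\smallsetminus Q$, and an even
$k\ge2$. For uniform $\ba\in[m]^S$,
\[
\Ex\bigl|\widehat Y_Q(\ba)\bigr|~\le~
2\,(k/m)^{|S|/2}\cdot\bigl(\mu_Q(Y)+2^{-k}\bigr).
\]
\end{lemma}

\begin{definition}
A nonempty $S\subseteq[n]\smallsetminus Q$ is \emph{heavy} for $Y$, given $x$, $Q$,
and $z_Q$, if
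\[
\bigl|\widehat Y_Q(x_S)\bigr|~>~m^{-|S|/4}\cdot\bigl(\mu_Q(Y)+4^{-c}\bigr).
\]
\end{definition}

This condition involves no pointers other than $x_Q$ and $x_S$. Apply
Lemma~\ref{lem:parity} with $k=2c$, followed by Markov's inequality. For any fixed
$Y,Q,x_Q,z_Q,S$ and uniform $\x_S$, we get
\begin{equation}\label{eq:rare}
\Pr[\,S\text{ is heavy for }Y\,]~\le~2\,(2c/m)^{|S|/2}\,m^{|S|/4}~\le~\eta^{|S|},
\qquad\text{where }\eta\coloneqq\sqrt{8c}\;m^{-1/4}.
\end{equation}

\subsection{The simulation}

The following walk has a parameter $x\in[m]^n$ and query access to $z$. The set
$Q$ of queried coordinates is initially empty and is shared by all calls to the
subroutine.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\medskip
{\bfseries\slshape The walk.} Start at the root of $\Pi$. At a node $v$:
\begin{itemize}[label=$-$,itemsep=1pt,topsep=3pt]
\item If $v$ is a leaf, output it.
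\item If Alice speaks, move to the child that she chooses on input $x$.
\item If Bob speaks, and the children are $v_0$ and $v_1$, compute
$[L_b,U_b]\leftarrow\Est(Y_{v_b})$ for $b=0$ and then for $b=1$. Move to $v_b$
with probability $L_b/(U_0+U_1)$. With the remaining probability, output $\bot$.
\end{itemize}
\medskip
{\bfseries\slshape Subroutine} $\Est(Y)$.
\begin{enumerate}[label=(\arabic*),itemsep=1pt,topsep=3pt]
\item While some set is heavy for $Y$, take the lexicographically first such $S$,
query $z_S$, and add $S$ to $Q$.
\item Let $\delta\coloneqq\eps\cdot(\mu_Q(Y)+4^{-c})$. Return the interval
$\bigl[\max\{0,\mu_Q(Y)-\delta\},\ \mu_Q(Y)+\delta\bigr]$.
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

Every step depends on $z$ only through bits already queried. Also
$0\le L_b\le U_b$ and $U_b>0$, so the probabilities are well defined.

Call $x$ \emph{good} if the walk with parameter $x$ makes at most $32c/\log m$
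queries, for every $z$ and every outcome of its coins. Goodness depends only on
$x$ and $\Pi$, so testing it costs no queries. The decision tree of
Theorem~\ref{thm:goal} is this: \emph{draw a uniform $\x\in[m]^n$; run the walk if
$\x$ is good, and output $\bot$ otherwise.} Its cost is as claimed by definition.

\subsection{Correctness: Transcript distribution}

Throughout this subsection $x$ and $z$ are fixed and arbitrary.

\begin{lemma}\label{lem:estimate}
The interval $[L,U]$ returned by $\Est(Y)$ contains $\mu_{[n]}(Y)$, and
$U-L\le4\eps\,(\mu_{[n]}(Y)+4^{-c})$.
\end{lemma}

\begin{proof}
Let $Q$ be the queried set when the call returns. The density of $\mu_{[n]}$ with
respect to $\mu_Q$ is $\prod_{i\notin Q}\bigl(1+(-1)^{z_i+y_{i,x_i}}\bigr)$.
Multiplying out,
\[
\mu_{[n]}(Y)~=~\mu_Q(Y)~+\sum_{\emptyset\ne S\subseteq[n]\smallsetminus Q}
(-1)^{\sum_{i\in S}z_i}\;\widehat Y_Q(x_S).
\]
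No set is heavy, and $\sum_{S\ne\emptyset}m^{-|S|/4}\le(1+m^{-1/4})^n-1\le\eps$.
Hence $|\mu_{[n]}(Y)-\mu_Q(Y)|\le\delta$, which is the first claim. It also gives
$\delta\le\eps\,(\mu_{[n]}(Y)+\delta+4^{-c})$. As $\eps\le1/2$, we conclude that
$U-L\le2\delta\le4\eps\,(\mu_{[n]}(Y)+4^{-c})$.
\end{proof}

Let $p(v)$ be the probability that $\Pi$ visits $v$ on input $(x,\y)$ with
$\y\sim\mu_{[n]}$. Thus $p(v)=\mu_{[n]}(Y_v)$ if $x\in X_v$, and $p(v)=0$
otherwise. Let $w(v)$ be the probability that the walk visits $v$.

\begin{lemma}\label{lem:walk}
We have $w(v)\le p(v)$ for every node $v$, and the walk outputs $\bot$ with
probability at most $8\eps c$.
\end{lemma}

\begin{proof}
We use induction from the root, where $w=p=1$. At a node of Alice, both processes
move to the same child. Let $v$ be a node of Bob with $w(v)>0$, so that
$x\in X_v$. The intervals computed at $v$ are determined by $x$, $z$, and $v$. By
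induction and Lemma~\ref{lem:estimate},
\[
w(v)~\le~p(v)~=~p(v_0)+p(v_1)~\le~U_0+U_1.
\]
Therefore $w(v_b)=w(v)\,L_b/(U_0+U_1)\le L_b\le p(v_b)$. In the same way, the
probability that the walk reaches $v$ and fails there is
\[
\frac{w(v)}{U_0+U_1}\cdot\bigl((U_0-L_0)+(U_1-L_1)\bigr)
~\le~4\eps\,\bigl(p(v)+2\cdot4^{-c}\bigr).
\]
There are fewer than $2^c$ internal nodes, and their values $p(v)$ sum to at most
$c$ because each run of $\Pi$ visits at most $c$ of them. So the total failure
probability is at most $4\eps\,(c+2\cdot2^{-c})\le8\eps c$.
\end{proof}

\subsection{Efficiency: Number of queries}

\begin{lemma}\label{lem:good}
A uniform $\x\in[m]^n$ is good with probability at least $1-m^{-1/32}/3$.
\end{lemma}

\begin{proof}
A \emph{record} consists of a leaf $\ell$ and a sequence
$(u_1,S_1,\beta_1),\ldots,(u_r,S_r,\beta_r)$, where each $u_j$ is a child of a node
on the path to $\ell$, the $S_j\subseteq[n]$ are nonempty and pairwise disjoint,
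and $\beta_j\in\{0,1\}^{S_j}$. Its \emph{size} is $q\coloneqq\sum_j|S_j|$. The
record \emph{fits} $x$ if, for every $j$,
\[
S_j\text{ is heavy for }Y_{u_j},\text{ given }x,\quad
Q=S_1\cup\cdots\cup S_{j-1},\quad z_Q=\beta_1\cdots\beta_{j-1}.
\]
We do not require $x$ to agree with Alice's messages on the path to $\ell$.

A run of the walk that makes $q$ queries yields a record of size $q$ that
fits~$x$. Indeed, let $\ell$ be any leaf at or below the node where the run stops,
and list each queried set together with the node being estimated and the answers
received. So it suffices to bound the probability that some record of size greater
than $32c/\log m$ fits $\x$.

Fix a record of size $q$ and reveal $\x_{S_1},\x_{S_2},\ldots$ in order. The $j$-th
condition depends only on $\x_{S_1},\ldots,\x_{S_j}$, and $\x_{S_j}$ is uniform
given the earlier pointers. By \eqref{eq:rare}, the record fits $\x$ with
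probability at most $\prod_j\eta^{|S_j|}=\eta^q$.

There are at most $2^c(8nc)^q$ records of size $q$. To specify one, choose $\ell$
and then list the $q$ coordinates set by set. For each coordinate give its name
($n$ choices), its answer ($2$ choices), its node $u_j$ (at most $2c$ choices),
and whether it begins a new set ($2$ choices). By \eqref{eq:params},
\[
8nc\cdot\eta~\le~32\,n\,c^{3/2}\,m^{-1/4}~\le~m^{-1/16}/4.
\]
If $q>32c/\log m$, then $q\ge1$ and $2^c\le m^{q/32}$. The union bound now gives
\[
\Pr[\,\x\text{ is not good}\,]~\le~\sum_{q>32c/\log m}2^c\cdot4^{-q}\,m^{-q/16}
~\le~\sum_{q\ge1}4^{-q}\,m^{-q/32}~\le~m^{-1/32}/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
Averaged over a uniform $\x$, the quantity $p(\ell)$ equals $\Pr[\bt'_z=\ell]$,
and $w(\ell)$ is at least $\Pr[\bt_z=\ell]$. So (i) follows from
Lemma~\ref{lem:walk}. By Lemmas~\ref{lem:walk} and~\ref{lem:good} and
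\eqref{eq:params}, the tree fails with probability at most
$m^{-1/32}/3+8\eps c\le m^{-1/32}/3+m^{-1/8}/8\le m^{-1/32}$, which is~(ii).
\end{proof}

\section{Parity Lemma}\label{sec:parity}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $\y\sim\mu_Q$ and $\lambda\coloneqq2(k/m)^{|S|/2}$. Choose signs
$\sigma_\alpha\in\{\pm1\}$ with
$\sigma_\alpha\widehat Y_Q(\alpha)=|\widehat Y_Q(\alpha)|$, and put
$F(y)\coloneqq\Ex_{\ba}[\sigma_{\ba}\chi_{\ba}(y)]$. The quantity to be bounded is
then $\Ex[1_Y(\y)F(\y)]$.

For independent uniform $\ba^1,\ldots,\ba^k\in[m]^S$,
\[
\Ex\bigl[F(\y)^k\bigr]~=~\Ex_{\ba^1,\ldots,\ba^k}
\Bigl[\,\sigma_{\ba^1}\cdots\sigma_{\ba^k}\cdot
\Ex_{\y}\bigl[\chi_{\ba^1}(\y)\cdots\chi_{\ba^k}(\y)\bigr]\Bigr].
\]
The blocks of $\y$ in $S$ are uniform. So the inner expectation is $1$ if, for
every $i\in S$, the pointers $\ba^1_i,\ldots,\ba^k_i$ can be split into equal
pairs, and it is $0$ otherwise. There are at most $k^{k/2}$ ways to pair up $k$
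items, and a given pairing has all its pairs equal with probability $m^{-k/2}$.
Since different coordinates $i$ are independent,
\[
\Ex\bigl[F(\y)^k\bigr]~\le~(k/m)^{k|S|/2}~=~(\lambda/2)^k.
\]
Finally, as $k$ is even, we have $1_YF\le\lambda\,1_Y+F^k/\lambda^{k-1}$ pointwise:
the first term suffices where $F\le\lambda$, and the second where $F>\lambda$.
Taking expectations gives $\Ex[1_Y(\y)F(\y)]\le\lambda\,(\mu_Q(Y)+2^{-k})$.
\end{proof}

\section{Applications}

A good $x$ works for all $z$ at once. As a result, the same walk also proves the
deterministic lifting theorem~\cite{RM99} for our gadget sizes. (Smaller gadgets
are known to suffice for that theorem~\cite{LMMPZ22}.)

\begin{corollary}
Assume \eqref{eq:size}. If a deterministic protocol of cost $c$ computes
$f\circ G$, then a deterministic decision tree of depth at most $32c/\log m$
computes $f$.
\end{corollary}

\begin{proof}
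As before we may assume $1\le c<n\log m$. Fix one good $x$, and at each node of
Bob move to a child with the larger $L_b$. We claim that the node $v$ reached at
depth $d$ has $p(v)\ge3^{-d}$. Alice's steps do not change $p$. At a node of Bob
we have $d<c$, and some child has $p(v_b)\ge3^{-d}/2\ge4^{-c}$. By
Lemma~\ref{lem:estimate}, that child has $L_b\ge(1-8\eps)\,p(v_b)\ge3^{-d-1}$. The
chosen child has a lower endpoint at least this large, which proves the claim.

Each move has positive probability in the original walk, so the query bound for
$x$ applies. The final leaf has $p>0$, so it is reached by an input in
$G^{-1}(z)$, and its label is $f(z)$.
\end{proof}

\end{document}
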